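\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\C{\mathbb C}
\def\An{\mathbb A}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\Met{\mathcal M}
\def\Pairs{\mathcal P}
\def\eps{\varepsilon}
\def\Diff{\operatorname{Diff}}
\def\dist{\operatorname{dist}}

\title{A short proof of weak mixing for the projectivized derivative extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee, Khurana and Kunde constructed area-preserving surface diffeomorphisms whose action on tangent lines is weakly mixing. Their smooth examples exist on every compact connected surface with a nontrivial area-preserving circle action, for every Liouville number. Their analytic examples live on the torus and have entire complexification. We give a short proof of both results. Baire's theorem, applied to pairs formed by a diffeomorphism and an invariant measurable metric, reduces the problem to one conjugation and one test function. The conjugation imitates a piecewise translation of the $3$-torus whose relevant correlations vanish exactly. In the analytic case it is a product of seven shears.
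\end{abstract}

\section{Introduction}

This paper concerns the dynamics that an area-preserving diffeomorphism of a surface induces on tangent lines. The examples come from the approximation by conjugation (AbC) method of Anosov and Katok \cite{AK}, which produces diffeomorphisms as limits of conjugates of elements of a circle action $\{S_t\}$. Fayad and Saprykina \cite{FS} showed that weak mixing can be achieved within
\[
\A_\alpha(M)=\overline{\{h\circ S_\alpha\circ h^{-1}: h\in\Diff^\infty(M,\mu)\}}^{\,C^\infty}
\]
whenever $\alpha$ is a Liouville number. This means that $\alpha$ is irrational and that there are rationals $p_n/q_n$ with $q_n\to\infty$ and $|\alpha-p_n/q_n|<q_n^{-n}$.

A diffeomorphism $f$ of $M$ acts on the projectivized tangent bundle $\mathbb PTM$ by $\hat f(z,[v])=(f(z),[D_zf\,v])$. If $f$ preserves the area $\mu$ and a measurable Riemannian metric $g$, then $\hat f$ preserves the measure $\bar\mu_g$ that projects to $\mu$ and equals the normalized angle measure of $g$ on each fiber. In particular, $\bar\mu_g$ is absolutely continuous in the fibers. We call $\hat f$ \emph{weakly mixing} if every eigenfunction in $L^2(\bar\mu_g)$ is constant.

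Weakly mixing diffeomorphisms with an invariant measurable metric were found by Gunesch and Katok \cite{GKa}. Gunesch and Kunde \cite{GKu} obtained them in $\A_\alpha(M)$, and Kunde \cite{Ku17} obtained analytic ones on tori. Kunde \cite{Ku20} then gave smooth examples for which $\hat f$ is ergodic. Weak mixing of $\hat f$ is due to Banerjee, Khurana and Kunde \cite{BKK}, whose two main theorems we reprove. The first one is the following, with a density statement that our argument gives at no cost.

\begin{theorem}\label{thm:smooth}
Let $M$ be a compact connected smooth surface, possibly non-orientable or with boundary. Let $\{S_t\}_{t\in\R/\Z}$ be a nontrivial smooth circle action on $M$ preserving a smooth volume $\mu$, and let $\alpha$ be Liouville. Then there is $f\in\A_\alpha(M)$ which preserves a measurable Riemannian metric $g$ with area element $\mu$, and for which $\hat f$ is weakly mixing with respect to $\bar\mu_g$. In particular $f$ is weakly mixing with respect to $\mu$. Such $f$ are dense in $\A_\alpha(M)$.
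\end{theorem}

In the analytic category one must keep the conjugation maps and their inverses holomorphic on a large complex domain; see \cite[Section 7.1]{FK}. On the torus this can be done with the block-slide maps of \cite{Ba,BK}, but these do not turn tangent lines on most of the surface. For this reason \cite{BKK} adapts an approximation theorem of Berger \cite{Be} for Hamiltonian diffeomorphisms (see also \cite{BT}). We show that shears with sawtooth profiles are enough.

\begin{theorem}\label{thm:analytic}
There is an area-preserving real-analytic diffeomorphism $f$ of $\T^2$, homotopic to the identity, such that the lifts of $f$ and $f^{-1}$ extend to entire maps of $\C^2$, $f$ preserves a measurable Riemannian metric $g$ with area element $\mu$, and $\hat f$ is weakly mixing with respect to $\bar\mu_g$.
\end{theorem}

The proof in \cite{BKK} is an induction with several nested partial partitions. It tracks how their elements are distributed and where all later conjugations are isometric, and then transfers these estimates to analytic approximations. We avoid this bookkeeping in three ways. The metric is made a coordinate of a complete metric space, so its convergence needs no separate proof. The distribution estimates are replaced by one identity for characters of $\T^3$. Finally, the analytic conjugations are written down directly. No result from the AbC literature is assumed. Beyond standard analysis we use only the principal orbit theorem, to choose coordinates.

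Many of the ingredients are known. The Baire category form of the AbC method is due to Fathi and Herman \cite{FH}, and the description of weak mixing by open conditions on correlations goes back to Halmos \cite{Ha}. From \cite{FS} we take the polynomial bounds that handle all Liouville numbers, the horizontal shear, and the device of exchanging two halves of a fundamental domain, on one of which a factor of the conjugation is trivial. Conjugations that are isometric on a large set come from \cite{GKa}, and small rotations by position-dependent angles come from \cite{Ku20,BKK}. Shears with step profiles are those of \cite{Ba,BK}. The factorization of a rotation into three shears is familiar from computer graphics \cite{Pa}, and the factorization of a cyclic shift into three reversals is folklore. Our sawtooth functions are an elementary one-dimensional case of Lusin-type theorems for derivatives \cite{Al}.

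\section{Preliminaries}

We write $\T=\R/\Z$, $e(s)=e^{2\pi is}$ and $X=\mathbb PTM$, and we normalize $\mu(M)=1$.

\subsection{Metrics and the projectivized derivative extension}

Let $\Met$ be the set of measurable Riemannian metrics on $M$ with area element $\mu$, modulo null sets. For $g,g'\in\Met$ put
\[
\Delta_z(g,g')=\max_{0\ne v\in T_zM}\Bigl|\log\frac{|v|_g}{|v|_{g'}}\Bigr|,
\qquad
d(g,g')=\int_M\min\{1,\Delta_z(g,g')\}\,d\mu(z).
\]
An area-preserving diffeomorphism $h$ acts on $(\Met,d)$ by the isometry $g\mapsto h_*g$, and $\hat h_*\bar\mu_g=\bar\mu_{h_*g}$.

\begin{lemma}\label{lem:metrics}
The space $(\Met,d)$ is complete. The map $g\mapsto\bar\mu_g$ is injective, and it is continuous for the total variation norm.
\end{lemma}

\begin{proof}
Each $\Delta_z$ is a complete distance on the inner products of $T_zM$ with the given area element. A $d$-Cauchy sequence has a subsequence with $\sum d(g_n,g_{n+1})<\infty$. This subsequence converges at almost every point, and hence in $\Met$.

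The angle measure of a set of lines is the proportion of the area of the unit disc that these lines cover. The unit discs of $g$ and $g'$ have equal area, so integration in polar coordinates gives
\[
\frac{d\bar\mu_{g'}}{d\bar\mu_g}(z,[v])=\frac{|v|_g^2}{|v|_{g'}^2}.
\]
This proves injectivity. It also bounds the total variation distance on the fiber over $z$ by $\min\{2,e^{2\Delta_z}-1\}\le 7\min\{1,\Delta_z\}$. Hence $\|\bar\mu_g-\bar\mu_{g'}\|\le7\,d(g,g')$.
\end{proof}

\subsection{Smooth and analytic topologies}

The symbol $\D$ denotes one of two groups. In the smooth case, $\D=\Diff^\infty(M,\mu)$ with the $C^\infty$ topology.

In the analytic case, $M=\T^2$ and $S_t(x,y)=(x+t,y)$. Then $\D=\D^\omega$ is the group of biholomorphisms of $\C^2/\Z^2$ that restrict to area-preserving diffeomorphisms of $\T^2$ homotopic to the identity. Its topology is that of locally uniform convergence of maps and of their inverses. An element of $\D^\omega$ is determined by its restriction to $\T^2$, and it lifts to an entire map of $\C^2$.

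In both cases $\D$ is a completely metrizable topological group, convergence in $\D$ implies $C^1$ convergence on $M$, and $t\mapsto S_t$ is continuous. For $\D^\omega$, completeness and $C^1$ convergence follow from Weierstrass' theorem on limits of holomorphic maps.

\subsection{Preliminary lemmas}

The kernel of a nontrivial circle action is finite, say of order $k$. Thus $S_t=S'_{kt}$ for an effective action $S'$, and $k\alpha$ is Liouville if $\alpha$ is. We may therefore assume from now on that $S$ is effective. The following coordinates are standard; compare \cite[Section 2.4]{FS}.

\begin{lemma}\label{lem:coordinates}
An invariant open subset of $M$ of full measure can be identified smoothly with $\An=\T\times(0,1)$ in such a way that $\mu=dx\,dy$ and $S_t(x,y)=(x+t,y)$.
\end{lemma}

\begin{proof}
For an effective smooth circle action on a connected manifold without boundary, the principal orbit theorem \cite[Chapter IV, Theorem 3.1]{Br} says that the points with trivial stabilizer form a dense open set $M_0$ with connected orbit space. Apply it to the interior of $M$. Every interior point outside $M_0$ is fixed by some $S_{1/p}$ with $p$ prime. Such a map is a nontrivial isometry of an invariant smooth metric, so its fixed set is a submanifold of positive codimension. Hence $\mu(M_0)=1$.

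Now $M_0$ is a principal circle bundle over an open interval or a circle. In the second case remove one orbit. The bundle is then trivial, and in a trivialization $\mu=w(y)\,dx\,dy$ with $w$ smooth and positive. Take a primitive of $w$ as the new coordinate $y$.
\end{proof}

Let $g_0=dx^2+dy^2$. This is an $S$-invariant element of $\Met$. In the analytic case we use the standard coordinates, so $g_0$ is the flat metric of $\T^2$. Let $\theta\in\T$ label the line spanned by $(\cos\pi\theta,\sin\pi\theta)$. Up to null sets, $(X,\bar\mu_{g_0})$ is then $\T^3$ with Lebesgue measure, and $\hat S_t(x,y,\theta)=(x+t,y,\theta)$. We write $R_\beta$ for the rotation matrix of angle $\pi\beta$. It acts on lines by $\theta\mapsto\theta+\beta$.

\begin{lemma}\label{lem:twist}
Let $Q$ be an open disc and $r$ a rotation about its center, or let $Q$ be an open rectangle and $r$ the half-turn about its center. Then there are compactly supported area-preserving smooth diffeomorphisms of $Q$ that coincide with $r$ on open sets of area arbitrarily close to that of $Q$.
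\end{lemma}

\begin{proof}
For a disc, rotate each concentric circle by an angle that depends smoothly on its radius. Take this angle to be that of $r$, except near the boundary, where it is cut off to $0$.

For a rectangle we may assume $Q=(-1,1)^2$, by an affine change of variables. Let $\Psi^s$ be the Hamiltonian flow of $G(u,v)=u^{2n}+v^{2n}$. Each level $\{G=a\}$ with $a>0$ is a single periodic orbit, whose period $2\tau(a)$ is smooth in $a$. On this orbit $r$ is an involution without fixed points that commutes with the flow, so it equals $\Psi^{\tau(a)}$. Let $\kappa$ be a smooth function with compact support in $(0,1)$ and equal to $1$ on $[\eta,1-\eta]$. If $F'=\kappa\tau$, the time-one map of the Hamiltonian $F\circ G$ is compactly supported in $Q$ and equals $r$ on $\{\eta<G<1-\eta\}$. Take $n$ large and then $\eta$ small.
\end{proof}

\subsection{Outline of the proofs}

Section~\ref{sec:scheme} introduces a complete space of pairs $(f,g)$ with $f_*g=g$. Section~\ref{sec:criterion} shows that a generic pair is weakly mixing, provided that the correlation of any one test function can be made small by a conjugation $h$ that barely changes $g_0$ and the rotation. Section~\ref{sec:constructions} describes an ideal, discontinuous choice of $\hat h$ and imitates it in each category. The theorems are deduced in Section~\ref{sec:proofs}.

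\section{Approximation by conjugation scheme and invariant metrics}\label{sec:scheme}

The group $\D$ acts on $\D\times\Met$ by the homeomorphisms $h\cdot(f,g)=(hfh^{-1},h_*g)$. Given a nonempty set $\Lambda$ of irrational numbers, define
\[
\Pairs=\overline{\{h\cdot(S_\alpha,g_0): h\in\D,\ \alpha\in\Lambda\}}\subset\D\times\Met .
\]
This space is nonempty, completely metrizable and $\D$-invariant.

\begin{lemma}\label{lem:invariant}
Every $(f,g)\in\Pairs$ satisfies $f_*g=g$, and so $\hat f$ preserves $\bar\mu_g$.
\end{lemma}

\begin{proof}
The pairs $h\cdot(S_\alpha,g_0)$ satisfy $\int\varphi\circ\hat f\,d\bar\mu_g=\int\varphi\,d\bar\mu_g$ for all $\varphi\in C(X)$. Both sides are continuous in $(f,g)$ by Lemma~\ref{lem:metrics}, so the identity holds on $\Pairs$. It says that $\bar\mu_{f_*g}=\bar\mu_g$, and injectivity gives $f_*g=g$.
\end{proof}

\section{Criterion for weak mixing of the derivative extension}\label{sec:criterion}

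For a pair with $f_*g=g$ and for $\varphi\in L^2(\bar\mu_g)$, define the correlation
\[
c(\varphi;f,g)=\int(\varphi\circ\hat f)\,\overline\varphi\,d\bar\mu_g-\Bigl|\int\varphi\,d\bar\mu_g\Bigr|^2 .
\]
When $\varphi\in C(X)$, it depends continuously on $(f,g)$, by Lemma~\ref{lem:metrics}. A change of variables gives
\begin{equation}\label{eq:conj}
c(\varphi;hfh^{-1},h_*g)=c(\varphi\circ\hat h;f,g).
\end{equation}
Moreover $c(\varphi;f,g)=\langle\varphi_0\circ\hat f,\varphi_0\rangle$, where $\varphi_0=\varphi-\int\varphi\,d\bar\mu_g$. Hence, with norms in $L^2(\bar\mu_g)$,
\begin{equation}\label{eq:lip}
|c(\varphi;f,g)-c(\psi;f,g)|\le(\|\varphi\|_2+\|\psi\|_2)\,\|\varphi-\psi\|_2 .
\end{equation}

\begin{definition}\label{def:adapted}
Let $\varphi\in C(X)$, $\eps>0$ and $q\ge1$. A map $h\in\Diff^\infty(M,\mu)$ is \emph{$(\varphi,\eps,q)$-adapted} if it commutes with $S_{1/q}$ and
\[
d(h_*g_0,g_0)<\eps,\qquad |c(\varphi\circ\hat h;S_{1/(2q)},g_0)|<\eps .
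\]
\end{definition}

\begin{proposition}[Criterion for weak mixing]\label{prop:criterion}
Suppose that for every $\alpha\in\Lambda$, every open neighborhood $\mathcal U$ of $S_\alpha$ in $\D$, every $\varphi\in C(X)$ and every $\eps>0$, there exist $q\ge1$, a $(\varphi,\eps,q)$-adapted map $h\in\D$ and $\alpha'\in\Lambda$ with $hS_{\alpha'}h^{-1}\in\mathcal U$. Then $\hat f$ is weakly mixing with respect to $\bar\mu_g$ for all $(f,g)$ in a dense $G_\delta$ subset of $\Pairs$.
\end{proposition}

\begin{proof}
For $\varphi\in C(X)$ consider the open set
\[
O(\varphi)=\{(f,g)\in\Pairs:\ |c(\varphi;f^m,g)|<\tfrac12\text{ for some }m\ge1\}.
\]
We show that it is dense. Let $\alpha\in\Lambda$, and take $q,h,\alpha'$ from the hypothesis, with $\eps<\frac12$. By \eqref{eq:conj}, the pair $(f,g)=h\cdot(S_{\alpha'},g_0)$ satisfies
\[
c(\varphi;f^m,g)=c(\varphi\circ\hat h;S_{m\alpha'},g_0).
\]
Since $\alpha'$ is irrational, $m\alpha'$ comes arbitrarily close to $1/(2q)$ in $\T$. Thus $(f,g)\in O(\varphi)$. As $f\in\mathcal U$ and $d(g,g_0)<\eps$, with $\mathcal U$ and $\eps$ arbitrarily small, $(S_\alpha,g_0)$ lies in the closure of $O(\varphi)$. This holds for every $\varphi$. By \eqref{eq:conj} we have $H\cdot O(\varphi\circ\hat H)=O(\varphi)$ for all $H\in\D$. So the closure of $O(\varphi)$ contains every pair $H\cdot(S_\alpha,g_0)$, and therefore all of $\Pairs$.

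Let $\Phi$ be a countable dense subset of $C(X)$. By Baire's theorem, $\bigcap_{\varphi\in\Phi}O(\varphi)$ is a dense $G_\delta$ set. Let $(f,g)$ belong to it, and suppose that $\hat f$ has a nonconstant eigenfunction $\psi$. Its mean is zero unless the eigenvalue is $1$, in which case we subtract the mean. We also normalize $\|\psi\|_2=1$. Then $|c(\psi;f^m,g)|=1$ for all $m$. Choose $\varphi\in\Phi$ with $\|\varphi-\psi\|_2<\frac15$. By \eqref{eq:lip}, $|c(\varphi;f^m,g)|\ge1-\frac{11}{25}>\frac12$ for all $m$. This contradicts $(f,g)\in O(\varphi)$.
\end{proof}

\section{Explicit constructions}\label{sec:constructions}

\subsection{The model map}

Fix an integer $N\ge2$. Put $K=N^3$ and $[y]=\lfloor Ky\rfloor/K$. Let $b$ be the $1$-periodic step function with
\[
b(\xi)=[2\xi]\quad\text{for }0\le\xi<\tfrac12,\qquad b(\xi)=0\quad\text{for }\tfrac12\le\xi<1.
\]
Modulo $1$, the difference $b(\xi+\frac12)-b(\xi)$ is uniformly distributed on $\frac1K\Z/\Z$. Define two maps of $\T^3$ by
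\[
W(x,y,\theta)=(x+N[y],\ y,\ \theta+N^2[y]),\qquad T_q(x,y,\theta)=W(x,\ y+b(qx),\ \theta).
\]
The role of $W$ is to turn every nonconstant character of low frequency into a function that oscillates in $y$.

\begin{lemma}\label{lem:model}
Let $P$ be a linear combination of characters $\chi=e(jx+ky+l\theta)$ with $|j|,|k|,|l|<N/2$. Then $c(P\circ T_q;S_{1/(2q)},g_0)=0$ for every $q\ge1$.
\end{lemma}

\begin{proof}
Attach to $\chi$ the integer $n=k+Nj+N^2l$. Its residue modulo $K$ determines $k$, then $j$, then $l$. In particular $n\equiv0$ only for $\chi=1$. The shift $y\mapsto y+1/K$ multiplies $\chi\circ W$ by $e(n/K)$. Since $b$ takes values in $\frac1K\Z$, we get
\[
F_\chi:=\chi\circ T_q=e\bigl(n\,b(qx)\bigr)\cdot(\chi\circ W).
\]
Put $t=1/(2q)$. Both $F_\chi$ and $F_\chi\circ\hat S_t$ are eigenfunctions of this shift with eigenvalue $e(n/K)$. Hence $\langle F_\chi\circ\hat S_t,F_{\chi'}\rangle=0$ for $\chi\ne\chi'$, and $\int F_\chi=0$ for $\chi\ne1$. Finally, $\chi\circ W\circ\hat S_t=e(jt)\,\chi\circ W$, so for $\chi\ne1$
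\[
\langle F_\chi\circ\hat S_t,F_\chi\rangle=e(jt)\int_0^1e\Bigl(n\bigl(b(\xi+\tfrac12)-b(\xi)\bigr)\Bigr)\,d\xi=\frac{e(jt)}K\sum_{i=0}^{K-1}e(ni/K)=0 .
\]
Thus only the constant term of $P$ contributes to $\langle P\circ T_q\circ\hat S_t,P\circ T_q\rangle$, and it contributes $|\int P\circ T_q|^2$.
\end{proof}

We now say what it means for a diffeomorphism to imitate $T_q$. Let $\beta(y)\in[0,1)$ be the fractional part of $N^2[y]$. In the next definition $y$ is read modulo $1$.

\begin{definition}\label{def:realization}
An \emph{$(N,\delta,q)$-realization} is a product $h=\rho\circ B\circ V$ of three elements of $\Diff^\infty(M,\mu)$ that commute with $S_{1/q}$, such that each of the following holds outside a set of measure less than $\delta/3$:
\begin{align}
V(x,y)&=(x,\,y+b(qx)) &&\text{and}& DV(x,y)&=I, \tag{R1}\label{R1}\\
B(x,y)&=(x+N[y],\,y) &&\text{and}& DB(x,y)&=I, \tag{R2}\label{R2}\\
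\dist\bigl(\rho(x,y),(x,y)\bigr)&<\delta &&\text{and}& D\rho(x,y)&=R_{\beta(y)}. \tag{R3}\label{R3}
\end{align}
\end{definition}

\begin{lemma}\label{lem:adapted}
For every $\varphi\in C(X)$ and $\eps>0$ there are $N$ and $\delta$ such that, for all $q\ge1$, every $(N,\delta,q)$-realization is $(\varphi,\eps,q)$-adapted.
\end{lemma}

\begin{proof}
Choose $C>\sup|\varphi|$ and $\eta>0$ with $4C\eta<\eps$. Regard $\varphi$ as a bounded function on $\T^3$. A suitable Fej\'er mean $P$ of $\varphi$ satisfies $|P|\le C$ and $\|\varphi-P\|_2<\eta$. Take $N$ so large that Lemma~\ref{lem:model} applies to $P$. Then take $\delta<\eps$ with $\operatorname{Lip}(P)\,\delta+2C\sqrt\delta<\eta$.

Let $h$ be an $(N,\delta,q)$-realization. Its factors preserve area, so there is a set $E$ with $\mu(E)>1-\delta$ such that $Dh$ is a rotation at every point of $E$ and $\dist(\hat h,T_q)<\delta$ on $E\times\T$. On $h(E)$ we have $h_*g_0=g_0$, whence $d(h_*g_0,g_0)<\delta<\eps$. Also, $\hat h$ maps $E\times\T$ onto its image preserving Lebesgue measure. Splitting $\T^3$ into $E\times\T$ and its complement, we find
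\[
\|\varphi\circ\hat h-P\circ T_q\|_2\le\|\varphi-P\|_2+\operatorname{Lip}(P)\,\delta+2C\sqrt\delta<2\eta .
\]
Lemma~\ref{lem:model} and \eqref{eq:lip} now give $|c(\varphi\circ\hat h;S_{1/(2q)},g_0)|\le4C\eta<\eps$.
\end{proof}

\subsection{Smooth conjugation maps}

\begin{proposition}\label{prop:smooth}
Fix $N$ and $\delta$. For all large $q$ there is an $(N,\delta,q)$-realization $h_q$ with the following properties. All the maps $h_q$ are supported in one compact annulus $\T\times[\sigma,1-\sigma]\subset\An$. For each $r$, the derivatives of $h_q^{\pm1}$ of order at most $r$, in the coordinates of $\An$, are bounded by a polynomial in $q$.
\end{proposition}

\begin{proof}
We define the three factors on $\An$ and extend them to $M$ by the identity.

\emph{The map $V$.} Cut the open unit square into $2K$ strips $J\times(0,1)$, on each of which $b$ has a constant value $s\in[0,1)$. On a strip with $s=0$ use the identity. If $s>0$, perform the half-turn of $J\times(0,1)$, followed by the half-turns of $J\times(0,s)$ and $J\times(s,1)$. The first coordinate is reflected twice, and the second becomes $y+s$ modulo $1$. Replace each half-turn by a diffeomorphism from Lemma~\ref{lem:twist}. This gives a compactly supported area-preserving diffeomorphism $V_1$ of the square that satisfies \eqref{R1} for $q=1$. On each rectangle $(\frac iq,\frac{i+1}q)\times(0,1)$, let $V$ be the conjugate of $V_1$ by $(x,y)\mapsto(qx-i,y)$. Then $V$ satisfies \eqref{R1}.

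\emph{The map $B$.} Put $B(x,y)=(x+a(y),y)$, where $a\in C_c^\infty(0,1)$ equals $N[y]$ outside small neighborhoods of the points $i/K$. Then \eqref{R2} holds.

\emph{The map $\rho$.} By Vitali's covering theorem, finitely many disjoint discs fill as much of the open unit square as we wish. Apply Lemma~\ref{lem:twist} in each disc. For each of the finitely many values $\beta$ of $\beta(y)$, this yields a compactly supported area-preserving diffeomorphism $\rho_\beta$ of the square whose derivative is $R_\beta$ outside a set of area less than $\delta/6$. Now tile $\An$ by squares of side $1/(qK)$. The function $\beta(y)$ is constant on each tile. On every tile contained in $\T\times[\delta/20,1-\delta/20]$, let $\rho$ be the rescaled copy of $\rho_{\beta(y)}$. On the other tiles let $\rho$ be the identity. For large $q$ these other tiles have total area less than $\delta/6$, and every tile has diameter less than $\delta$. So \eqref{R3} holds.

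All three maps commute with $S_{1/q}$, and their supports stay a fixed distance away from $y=0$ and $y=1$. They are assembled from finitely many diffeomorphisms independent of $q$, by rescaling coordinates by factors of at most $qK$. Hence their derivatives of order $r$, and those of their inverses, are $O(q^r)$. The chain rule gives the bounds for $h_q=\rho\circ B\circ V$ and its inverse.
\end{proof}

\subsection{Analytic conjugation maps}

In this subsection $M=\T^2$. For smooth functions $u,v:\T\to\R$ consider the shears
\[
\mathsf X_u(x,y)=(x+u(y),y),\qquad \mathsf Y_v(x,y)=(x,y+v(x)).
\]
Their derivatives are $U(u'(y))$ and $L(v'(x))$, where $U(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $L(s)=\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$. Every $\mathsf X_u$ commutes with $S_{1/q}$, and so does $\mathsf Y_v$ if $v$ is $1/q$-periodic. If $u$ and $v$ are real trigonometric polynomials, both shears belong to $\D^\omega$, with inverses $\mathsf X_{-u}$ and $\mathsf Y_{-v}$.

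\begin{proposition}\label{prop:analytic}
For every $\varphi\in C(X)$, $\eps>0$ and $q\ge1$, the group $\D^\omega$ contains a $(\varphi,\eps,q)$-adapted map.
\end{proposition}

\begin{proof}
Take $N$ and $\delta$ from Lemma~\ref{lem:adapted}. We first build an $(N,\delta,q)$-realization out of smooth shears. For $V$ and $B$, take the vertical and horizontal shears whose profiles are $b(qx)$ and $N[y]$, smoothed near their jumps. The first smoothing is done $1/q$-periodically.

To construct $\rho$, let $0\le\beta<1$, $s=\sin\pi\beta$ and $\tau=\tan(\pi\beta/2)$. Multiplying out shows that
\[
R_\beta=U(-\tau)L(s)U(-\tau)\qquad\text{and}\qquad L(s)=U(-1)L(1)U(-s)L(-1)U(1).
\]
Hence
\begin{equation}\label{eq:five}
R_\beta=U(-1-\tau)\,L(1)\,U(-s)\,L(-1)\,U(1-\tau).
\end{equation}
The point of \eqref{eq:five} is that the lower triangular factors do not depend on $\beta$.

For any step function $w$ on $\T$ and any $\eta>0$, there is a smooth \emph{sawtooth} $u:\T\to\R$ with $|u|<\eta$ and with $u'=w$ outside a set of measure less than $\eta$. Indeed, cut $\T$ into short intervals on which $w$ is constant. On each of them take the affine function of slope $w$ that vanishes at the midpoint, and cut it off very near the endpoints. If $w$ is constant, $u$ can be taken $1/q$-periodic.

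Let $s(y)$ and $\tau(y)$ be the step functions corresponding to $\beta(y)$. Choose sawtooth functions $u_1,u_2,u_3$ for the slopes $-1-\tau(y)$, $-s(y)$, $1-\tau(y)$, and a $1/q$-periodic sawtooth $v$ for the slope $1$. Put
\[
\rho=\mathsf X_{u_1}\circ\mathsf Y_v\circ\mathsf X_{u_2}\circ\mathsf Y_{-v}\circ\mathsf X_{u_3}.
\]
This map moves every point by less than $5\eta$. Discard the points within $2\eta$ of the circles $y=i/K$. Discard also the points whose successive images meet the exceptional set of the next shear to be applied. The discarded set has measure at most $(4K+5)\eta$. For any other point, $\beta$ has the same value at all its successive images, so \eqref{eq:five} gives $D\rho=R_{\beta(y)}$. Thus \eqref{R3} holds if $\eta$ is small.

By Lemma~\ref{lem:adapted}, the product of seven shears $h=\rho\circ B\circ V$ is $(\varphi,\eps,q)$-adapted. Now replace the seven profiles by their Fej\'er means. These are real trigonometric polynomials, they converge to the profiles in $C^1$, and they inherit $1/q$-periodicity. The resulting products lie in $\D^\omega$, commute with $S_{1/q}$, and converge to $h$ in $C^1$. Since $\varphi$ and $g_0$ are continuous, the two strict inequalities in Definition~\ref{def:adapted} are $C^1$-open conditions on $h$. So these products are eventually adapted.
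\end{proof}

\section{Proof of weak mixing of the derivative extension}\label{sec:proofs}

It remains to check that the conjugated rotations lie in the prescribed neighborhood $\mathcal U$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We verify the hypothesis of Proposition~\ref{prop:criterion} for $\D=\Diff^\infty(M,\mu)$ and $\Lambda=\{\alpha\}$. Given $\varphi$ and $\eps$, take $N$ and $\delta$ from Lemma~\ref{lem:adapted}, and $h_q$ from Proposition~\ref{prop:smooth}. For all large $q$, the map $h_q$ is $(\varphi,\eps,q)$-adapted.

Put $f_{q,t}=h_qS_th_q^{-1}$. In the coordinates of $\An$ we have $\partial_tf_{q,t}=(\partial_xh_q)\circ S_t\circ h_q^{-1}$. By the chain rule, its $C^r$ norm is at most $C_rq^{k_r}$, with $C_r$ and $k_r$ independent of $q$ and $t$. Since $f_{q,p/q}=S_{p/q}$, it follows that
\[
\|f_{q,\alpha}-S_{p/q}\|_{C^r}\le C_r\,q^{k_r}\,|\alpha-p/q| .
\]
Along the Liouville approximations $p_n/q_n$ the right side tends to $0$ for every $r$. The same holds for the inverses, with $-\alpha$ in place of $\alpha$. Outside the fixed compact set $\T\times[\sigma,1-\sigma]$ we have $f_{q,\alpha}=S_\alpha$. Therefore $f_{q_n,\alpha}\to S_\alpha$ in $\Diff^\infty(M,\mu)$, and the hypothesis holds with $\alpha'=\alpha$.

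By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:invariant}, the pairs $(f,g)$ with $f_*g=g$ and $\hat f$ weakly mixing for $\bar\mu_g$ are dense in $\Pairs$. The projection $(f,g)\mapsto f$ maps $\Pairs$ continuously onto a dense subset of $\A_\alpha(M)$, so the corresponding maps $f$ are dense in $\A_\alpha(M)$. Each such $f$ is weakly mixing, because $(f,\mu)$ is a factor of $(\hat f,\bar\mu_g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $\D=\D^\omega$, and let $\Lambda$ be the set of all irrational numbers. Given $\alpha$, $\mathcal U$, $\varphi$ and $\eps$ as in Proposition~\ref{prop:criterion}, choose a rational $p/q$ with $S_{p/q}\in\mathcal U$. Proposition~\ref{prop:analytic} provides a $(\varphi,\eps,q)$-adapted map $h\in\D^\omega$. As $\alpha'\to p/q$, the maps $hS_{\alpha'}h^{-1}$ converge in $\D^\omega$ to $hS_{p/q}h^{-1}=S_{p/q}$. So $hS_{\alpha'}h^{-1}\in\mathcal U$ for some irrational $\alpha'$. Proposition~\ref{prop:criterion} and Lemma~\ref{lem:invariant} now give $f\in\D^\omega$ and $g\in\Met$ such that $f_*g=g$ and $\hat f$ is weakly mixing with respect to $\bar\mu_g$. The lifts of $f$ and $f^{-1}$ are entire by the definition of $\D^\omega$.
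\end{proof}

\end{document}
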